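\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{nosep,label=\rm(\roman*),leftmargin=*}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\OF}{\mathcal{O}_{F}}
\newcommand{\nr}{\mathrm{N}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fv}{\mathfrak{v}}
\numberwithin{equation}{section}

\begin{document}
\title[Lattices with bounded Euclidean minimum]{Class numbers and finiteness of definite quadratic lattices with bounded Euclidean minimum}
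\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11E12, 11E41; Secondary 11R29, 11G50}
\keywords{Euclidean minimum, norm Euclidean lattices, class numbers, CM fields}

\begin{abstract}
Let $F$ be a totally real number field, $L$ a totally definite integral $\OF$-lattice of rank $n\ge2$, and $M(L)$ the Euclidean minimum of $L$ for the norm. We prove that for every $C$ only finitely many pairs $(F,L)$ satisfy $M(L)\le C$, with neither the rank nor the degree fixed. The case $C=1$ gives Clark's finiteness conjecture in all ranks at least two. For $n\ge3$, we bound $M(L)$ below by a fixed positive power of the discriminant of $F$. For fixed degree and rank, we prove the class number bounds $h(L)\ll M(L)^{n(n-1)/2+\varepsilon}$ and $h(F)\ll M(L)^{1/2+\varepsilon}$, and we show that both exponents are optimal. The proofs use the recent zero-free half-plane of Cureton and Thorner for Dedekind zeta functions.
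\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a totally real number field of degree $d$, and let $L$ be an integral lattice on a totally definite quadratic space $(V,Q)$ over $F$. The lattice $L$ is \emph{norm Euclidean} if each coset of $L$ in $V$ contains a vector $v$ with
\begin{align*}
|\nr_{F/\mathbb{Q}}(Q(v))|<1.
\end{align*}
Clark conjectured that such lattices have class number one, and that they are finite in number even when $F$ varies \cite[Conjectures 28 and 29]{clark}. Over $\mathbb{Q}$, both statements follow from the classification of Nebe and of Clark and Jagy; see \cite{clark-jagy}.

He \cite[Theorem 1.2]{he} recently proved that a norm Euclidean lattice on an anisotropic space over any number field satisfies $h(L)=1$ and $h(F)\le2$. From this and Pfeuffer's theorems \cite{pfeuffer79}, He deduced the finiteness conjecture in ranks at least three, in rank two for fixed $d$, and in rank one for fixed $F$ \cite[Theorem 1.5]{he}. The class number theorem is proved by a descent, which fails as soon as the bound $1$ above is replaced by a larger number.

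In this paper, we allow an arbitrary bound. We prove finiteness in all ranks at least two and all degrees simultaneously (Theorem \ref{thm:finiteness}). This follows from lower bounds for the Euclidean minimum (Theorems \ref{thm:growth} and \ref{thm:regulator}), which are proved without reference to lattice class numbers. These lower bounds in turn control $h(L)$ and $h(F)$ with optimal exponents (Theorem \ref{thm:class-number}).

Lower bounds for Euclidean minima by a power of the discriminant go back to Davenport and Cassels \cite{cassels}, who treated number fields of unit rank one. For the structure of Euclidean minima in higher unit rank, including CM fields, see Shapira and Wang \cite{shapira-wang}. If the norm is replaced by the trace, lower bounds follow by comparing the covolume of $L$ with the volume of a ball \cite[\S3]{he-trace}. For the norm, the corresponding region has infinite volume when $d\ge2$. We overcome this by testing only cosets that have few translates under the unit group. Fields of large degree and small root discriminant need a second argument, based on heights.

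We first fix the notation. We write $\OF$, $D_F$, $R_F$ and $h(F)$ for the ring of integers, absolute discriminant, regulator and class number of $F$, and $\nr$ for the absolute norm of fractional ideals. For lattices we follow \cite{omeara}. Thus $B$ is the symmetric bilinear form with $B(v,v)=Q(v)$, the norm and volume ideals of $L$ are $\fn(L)$ and $\fv(L)$, and $h(L)$ is the number of classes in $\gen(L)$. The lattice $L$ is \emph{integral} if $\fn(L)\subseteq\OF$, and \emph{totally definite} if $Q$ is definite at each real embedding $\sigma_1,\ldots,\sigma_d$. If $L$ is integral of rank $n$, then $\fd(L)=2^n\fv(L)$ is an integral ideal, and we put
\begin{align*}
\Delta(L)=n^d\,D_F\,\nr(\fd(L))^{1/n}.
\end{align*}
Throughout, $0<\varepsilon<1$. Implied constants are absolute unless a dependence is indicated. We use the classical estimates
\begin{align}\label{eq:classical}
d\ll\log 3D_F,\qquad R_F\gg_d1,\qquad h(F)R_F\le A(\varepsilon)^dD_F^{1/2+\varepsilon}.
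\end{align}
The first holds for every number field. For the last, see \cite[Chapter XVI, \S1]{lang}.

\begin{defn}
The \emph{Euclidean minimum} of a totally definite $\OF$-lattice $L$ on $V$ is
\begin{align*}
M(L)=\sup_{x\in V}\,\inf_{y\in L}\,|\nr_{F/\mathbb{Q}}(Q(x-y))|.
\end{align*}
\end{defn}

A norm Euclidean lattice has $M(L)\le1$.

\begin{thm}\label{thm:finiteness}
Let $C>0$. Up to isomorphism, there are only finitely many pairs $(F,L)$ in which $F$ is a totally real field of any degree and $L$ is a totally definite integral $\OF$-lattice of any rank $n\ge2$ with $M(L)\le C$. In particular, Clark's finiteness conjecture holds in ranks at least two.
\end{thm}

This is a consequence of the following bounds, which are uniform in the field and the rank.

\begin{thm}\label{thm:growth}
Let $L$ be a totally definite integral $\OF$-lattice of rank $n$.
\begin{enumerate}
\item If $n\ge3$, then $M(L)\gg\Delta(L)^{c}$, where $c>0$ is an absolute constant.
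\item If $n=2$, then $M(L)\gg_\varepsilon\exp\bigl((\log\Delta(L))^{1-\varepsilon}\bigr)$.
\end{enumerate}
\end{thm}

Part (i) is best possible apart from the value of $c$, and the exponent $1-\varepsilon$ in (ii) cannot be replaced by a number greater than $1$; see Remark \ref{re:upper}. The next theorem is a quantitative counterpart of \cite[Theorem 1.2]{he} for definite lattices.

\begin{thm}\label{thm:class-number}
Let $L$ be a totally definite integral $\OF$-lattice of rank $n\ge2$. Then
\begin{align*}
h(L)\ll_{d,n,\varepsilon}M(L)^{n(n-1)/2+\varepsilon}
\quad\text{and}\quad
h(F)\ll_{d,n,\varepsilon}M(L)^{1/2+\varepsilon}.
\end{align*}
For every $n\ge2$, the exponent $n(n-1)/2$ is optimal over each fixed $F$, and the exponent $1/2$ is optimal in each degree $d\ge2$.
\end{thm}

The main inequality behind it holds in every rank and does not need integrality.

\begin{thm}\label{thm:regulator}
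There is an absolute constant $A$ with the following property. Let $L$ be a totally definite $\OF$-lattice of rank $n\ge1$, and put $Z=16+\log(n^dD_F)$. Then
\begin{align*}
M(L)\ge\Bigl(\frac{n}{2\pi e}\Bigr)^{d}\,\frac{D_F\,\nr(\fv(L))^{1/n}}{R_F^{2/n}}\,\bigl(nZ^{A\log\log Z}\bigr)^{-d/n}.
\end{align*}
In particular,
\begin{align}\label{eq:fixed-degree}
M(L)\gg_{d,n,\varepsilon}h(F)^{2/n}\,D_F^{1-1/n-\varepsilon}\,\nr(\fv(L))^{1/n}.
\end{align}
\end{thm}

\begin{cor}\label{cor:cm}
The Euclidean minimum $M(E)$ of a CM field $E$ of degree $2d$ satisfies
\begin{align*}
M(E)\gg_\varepsilon\exp\bigl((\log D_E)^{1-\varepsilon}\bigr)
\quad\text{and}\quad
M(E)\gg_{d,\varepsilon}D_E^{1/4-\varepsilon}.
\end{align*}
Hence only finitely many CM fields have Euclidean minimum below a given bound.
\end{cor}

\begin{re}\label{re:input}
The results above depend on a recent theorem of Cureton and Thorner \cite[Theorem 1.1]{cureton-thorner}, which builds on \cite{openai}: for every number field $K$,
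\begin{align}\label{eq:zero-free}
\zeta_K(s)\ne0\qquad\text{for }\operatorname{Re}s>31/32,\ s\ne1.
\end{align}
At present this is available as a preprint with a formal verification; see also \cite{liu}. We use it only in Lemma \ref{lem:primes}, and any absolute constant less than $1$ would serve in place of $31/32$. Sections \ref{sec:lines} and \ref{sec:volume} are independent of it. Those two sections already give Theorem \ref{thm:growth}(i), and hence finiteness in ranks at least three, for any family of fields having a prime ideal of bounded norm, for instance fields of bounded degree.
\end{re}

\begin{re}
(i) We do not settle Clark's conjecture in rank one. For integral $L$ of rank one, \eqref{eq:fixed-degree} gives $h(F)\ll_{d,\varepsilon}M(L)^{1/2}D_F^{\varepsilon}$, which says nothing when $h(F)$ is small. The conjecture may well be false in this rank, since Heilbronn suggested that infinitely many totally real cubic fields are norm Euclidean; see \cite{lemmermeyer}. By \cite[Theorems 1.2 and 1.5]{he}, a disproof would produce infinitely many number fields of class number at most two.

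(ii) We do not know whether Theorem \ref{thm:growth}(i) holds for $n=2$.
\end{re}

In Section \ref{sec:lines}, we prove the lower bounds that are useful when the degree is large. Section \ref{sec:volume} contains the volume inequality. In Section \ref{sec:moduli}, we construct ideals modulo which the units have few residues and prove Theorem \ref{thm:regulator}. Theorem \ref{thm:class-number} is proved in Section \ref{sec:class-number}. Theorems \ref{thm:finiteness} and \ref{thm:growth} and Corollary \ref{cor:cm} are proved in Section \ref{sec:finiteness}.

\section{Lines of small height}\label{sec:lines}

From now on, $L$ is a totally definite $\OF$-lattice of rank $n$ on $V$. Put
\begin{align*}
|v|=|\nr_{F/\mathbb{Q}}(Q(v))|^{1/2}\quad(v\in V)
\qquad\text{and}\qquad\mu=M(L)^{1/2}.
\end{align*}
The number $\mu$ is finite because $(V\otimes_{\mathbb{Q}}\mathbb{R})/L$ is compact. On a coset $x+L$, the values $|v|^2$ are rational numbers with bounded denominator. Hence $\mu>0$, and
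\begin{align}\label{eq:coset}
\text{every coset of $L$ in $V$ contains a vector $v$ with $|v|\le\mu$.}
\end{align}

In the rest of this section, $L$ is integral. Applying \eqref{eq:coset} to a nonzero coset in $\frac12L/L$, we see that
\begin{align}\label{eq:trivial}
\mu\ge2^{-d}.
\end{align}
A \emph{line} is a one-dimensional subspace $\ell$ of $V$. Put $\fn_\ell=\fn(L\cap\ell)$ and $H(\ell)=\nr(\fn_\ell)^{1/2}\ge1$. If $L\cap\ell=\fa v$, then $H(\ell)=\nr(\fa)|v|$. For distinct lines $\ell=Fv$ and $\ell'=Fv'$, put
\begin{align}\label{eq:tau}
\tau(\ell,\ell')=4-\frac{(2B(v,v'))^2}{Q(v)Q(v')}\in(\fn_\ell\fn_{\ell'})^{-1}.
\end{align}
This number is unchanged when $v$ and $v'$ are rescaled. So the inclusion can be checked at each prime, using local generators of $L\cap\ell$ and $L\cap\ell'$. We have $\sigma_j(\tau(\ell,\ell'))=4\sin^2\varphi_j$, where $\varphi_j\in(0,\pi/2]$ is the \emph{angle} between the two lines at $\sigma_j$.

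\begin{lem}\label{lem:lines}
Let $\fp$ be a prime ideal and $\fb=\fp^k$ with $k\ge1$. For every $z\in L\setminus\fp L$, there is a line $\ell$ with
\begin{align*}
H(\ell)\le\mu\nr(\fb)\quad\text{and}\quad(L\cap\ell)+\fb L=\OF z+\fb L.
\end{align*}
In particular, at least $\nr(\fb)^{n-1}$ lines satisfy $H(\ell)\le\mu\nr(\fb)$.
\end{lem}

\begin{proof}
Choose $\beta\in\fb^{-1}$ with $\ord_\fp\beta=-k$, and $v\in\beta z+L$ with $|v|\le\mu$. Then $v\ne0$. Put $\ell=Fv$. Since $\fb v\subseteq L\cap\ell$, we have $H(\ell)\le\nr(\fb)|v|$. The vector $\beta^{-1}v\in z+\fb L_\fp$ is primitive in $L_\fp$, so it generates $(L\cap\ell)_\fp$. As $L/\fb L=L_\fp/\fb L_\fp$, the first assertion follows. For the second, note that $L/\fb L\cong(\OF/\fb)^n$, and that the vectors with first coordinate $1$ generate distinct submodules.
\end{proof}

The next lemma is an elementary statement in the spirit of Breuillard's height gap theorem \cite{breuillard}, for a group generated by three reflections.

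\begin{lem}\label{lem:gap}
Let $\ell_1,\ell_2,\ell_3$ be lines with $H(\ell_i)^2\le Y^d$. Suppose that $\ell_1\ne\ell_2$, that their angle at $\sigma_1$ is less than $\pi/6$, and that $\ell_3$ lies neither in $\Pi=\ell_1+\ell_2$ nor in $\Pi^\perp$. Then $Y^{19}\ge8/7$.
\end{lem}

\begin{proof}
Write $\ell_i=Fv_i$, $q_i=Q(v_i)$, $b_{ij}=2B(v_i,v_j)$ and $\tau=\tau(\ell_1,\ell_2)$. Write $v_3=v'+v''$ with $0\ne v'\in\Pi$ and $0\ne v''\in\Pi^\perp$. Then $\tau=\tau'+\tau''$, where $\tau'=\tau Q(v')/q_3$ and $\tau''=\tau Q(v'')/q_3$ are totally positive. Inverting the Gram matrix of $v_1,v_2$, we find
\begin{align*}
\tau'=\frac{q_2b_{13}^2-b_{12}b_{13}b_{23}+q_1b_{23}^2}{q_1q_2q_3}.
\end{align*}
As in \eqref{eq:tau}, it follows that $\tau'$ lies in $(\fn_{\ell_1}\fn_{\ell_2}\fn_{\ell_3})^{-1}$. The same is then true of $\tau''=\tau-\tau'$. The geometric mean is superadditive, so
\begin{align}\label{eq:tau-lower}
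\nr_{F/\mathbb{Q}}(\tau)^{1/d}\ge\nr_{F/\mathbb{Q}}(\tau')^{1/d}+\nr_{F/\mathbb{Q}}(\tau'')^{1/d}\ge2Y^{-3}.
\end{align}

For $z\in\mathbb{C}$ on the unit circle, put $x=2-z-z^{-1}$. Then $2-z^k-z^{-k}=xf_k(x)$ for a polynomial $f_k\in\mathbb{Z}[x]$ of degree $k-1$. The polynomial $f=\prod_{k=1}^6f_k^{7-k}$ has degree $35$. Hadamard's inequality for the Vandermonde determinant of $1,z,\ldots,z^6$ gives
\begin{align}\label{eq:vandermonde}
0\le x^{21}f(x)=\prod_{k=1}^{6}|1-z^k|^{2(7-k)}\le7^7.
\end{align}
This applies to $x=\sigma_j(\tau)$, with $z=\exp(2\sqrt{-1}\,\varphi_j)$. Since $0<\varphi_1<\pi/6$, we have $f(\tau)\ne0$. Also $f(\tau)\in(\fn_{\ell_1}\fn_{\ell_2})^{-35}$, so $\nr_{F/\mathbb{Q}}(f(\tau))\ge Y^{-70d}$. Multiplying \eqref{eq:vandermonde} over $j$ and using \eqref{eq:tau-lower}, we obtain $2^{21}Y^{-133}\le7^7$. Now take seventh roots.
\end{proof}

\begin{prop}\label{prop:degree-high}
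If $n\ge3$, then for every prime ideal $\fp$,
\begin{align*}
M(L)\ge\frac{(8/7)^{d/19}}{144\,\nr(\fp)^2}.
\end{align*}
\end{prop}

\begin{proof}
Choose a power $\fb$ of $\fp$ with $12\le\nr(\fb)\le12\nr(\fp)$, and define $Y>0$ by $Y^d=M(L)\nr(\fb)^2$. By Lemma \ref{lem:lines}, at least $12^{n-1}>5^n$ lines satisfy $H(\ell)^2\le Y^d$.

Unit vectors on two lines of $\mathbb{R}^n$ with angle at least $\pi/6$ are more than $1/2$ apart. A ball of radius $5/4$ contains at most $5^n$ disjoint balls of radius $1/4$. So two of our lines, say $\ell_1$ and $\ell_2$, have angle less than $\pi/6$ at $\sigma_1$.

Put $\Pi=\ell_1+\ell_2$. The images of $L\cap\Pi$ and $L\cap\Pi^\perp$ in $L/\fp L$ have dimensions $2$ and $n-2$. A vector space is not the union of two proper subspaces, so the class of some $z\in L$ lies in neither image. Let $\ell_3$ be the line attached to $z$ by Lemma \ref{lem:lines}. Lemma \ref{lem:gap} gives $Y^{19}\ge8/7$, and the proposition follows.
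\end{proof}

In rank two we use the absolute logarithmic Weil height $\hgt$. Amoroso and David \cite{amoroso-david} proved that multiplicatively independent elements $\alpha_1,\ldots,\alpha_r$ of a number field of degree $m$ satisfy
\begin{align}\label{eq:amoroso-david}
\hgt(\alpha_1)\cdots\hgt(\alpha_r)\ge\frac{c(r)}{m(\log3m)^{\kappa(r)}}\gg_rm^{-2},
\end{align}
where $c(r),\kappa(r)>0$ depend only on $r$. Amoroso and Dvornicich \cite{amoroso-dvornicich} applied this to quotients $\xi/\bar\xi$ in CM fields in order to study class groups. We apply it to quotients of the same kind.

\begin{lem}\label{lem:small-height}
There is $a=a(\varepsilon)>0$ such that a number field of degree $m\ge2$ has at most $m^a$ nonzero elements of height at most $m^{-\varepsilon}$.
\end{lem}

\begin{proof}
By Northcott's theorem, these elements form a finite set, and we may assume that $m$ is large in terms of $\varepsilon$. Let $\Gamma$ be the group they generate, and put $r=\lceil3/\varepsilon\rceil$. By \eqref{eq:amoroso-david}, $\Gamma$ has rank less than $r$. Its torsion subgroup $\Gamma_0$ has order at most $2m^2$.

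Put $k=m^3$. Suppose that two of the elements have quotient $\zeta\beta^k$ with $\zeta\in\Gamma_0$ and $\beta\in\Gamma$. Then $\hgt(\beta)\le2m^{-3}$, so $\beta\in\Gamma_0$ by the case of one element in \eqref{eq:amoroso-david}. Thus each coset of $\Gamma_0\Gamma^k$ contains at most $2m^2$ of the elements. There are at most $m^{3r}$ cosets.
\end{proof}

\begin{prop}\label{prop:degree-binary}
If $n=2$, then for every prime ideal $\fp$,
\begin{align*}
M(L)\gg_\varepsilon\exp(d^{1-\varepsilon})\,\nr(\fp)^{-2}.
\end{align*}
\end{prop}

\begin{proof}
Identify $V$ with $(E,\gamma\nr_{E/F})$, where $E=F(\sqrt{-\det V})$ is a CM field of degree $m=2d$ and $\gamma\in F^\times$. Let $a=a(\varepsilon/2)$. Choose a power $\fb$ of $\fp$ with $m^a<\nr(\fb)\le m^a\nr(\fp)$, and put $Y^d=M(L)\nr(\fb)^2$. By Lemma \ref{lem:lines}, more than $m^a$ lines satisfy $H(\ell)^2\le Y^d$.

Fix one such line $\ell_0=Fv_0$. To each such line $\ell=Fv$, attach $\alpha_\ell=\xi/\bar\xi$, where $\xi=v/v_0$. Distinct lines give distinct numbers, $\alpha_{\ell_0}=1$, and for $\ell\ne\ell_0$,
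\begin{align*}
\alpha_\ell+\alpha_\ell^{-1}=2-\tau(\ell,\ell_0)\in(\fn_\ell\fn_{\ell_0})^{-1}.
\end{align*}
At a prime of $E$ where $\alpha_\ell$ has negative order, $\alpha_\ell+\alpha_\ell^{-1}$ has the same order. So the denominator ideal of $\alpha_\ell$ divides $\fn_\ell\fn_{\ell_0}\mathcal{O}_E$, which has norm at most $Y^{4d}$. All conjugates of $\alpha_\ell$ lie on the unit circle. Hence $\hgt(\alpha_\ell)\le2\log Y$.

Lemma \ref{lem:small-height} now forces $2\log Y>m^{-\varepsilon/2}$. Therefore
\begin{align*}
M(L)\ge\exp(d^{1-\varepsilon/2}/4)\,(2d)^{-2a}\,\nr(\fp)^{-2},
\end{align*}
which implies the assertion.
\end{proof}

\section{Unit orbits and a volume inequality}\label{sec:volume}

In this section, $n\ge1$, and $L$ is integral only where stated. Put $U=\OF^\times$. For an integral ideal $\fb\ne0$, let $u(\fb)$ be the order of the image of $U$ in $(\OF/\fb)^\times$.

Let $\mathcal{T}=\{t\in\mathbb{R}^d:\sum t_i=0\}$, with the measure $dt=dt_1\cdots dt_{d-1}$; for $d=1$ this is a point of mass one. The group $U/\{\pm1\}$ acts on $\mathcal{T}$ by translations through the logarithmic embedding, and $\mathcal{T}/U$ has volume $R_F$. For $t\in\mathcal{T}$ and $y>0$, put
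\begin{align*}
\|v\|_t^2=\sum_{i=1}^de^{2t_i}|\sigma_i(Q(v))|
\quad\text{and}\quad
W(y)=\int_{\mathcal{T}}\exp\Bigl(-y\sum_{i=1}^de^{2t_i}\Bigr)dt.
\end{align*}
Then $\|\cdot\|_t$ extends to a Euclidean norm on $V\otimes_{\mathbb{Q}}\mathbb{R}$, for which $L$ has covolume $D_F^{n/2}\nr(\fv(L))^{1/2}$. The inequality of the means gives $\|v\|_t^2\ge d|v|^{2/d}$. For an $\OF$-lattice $\Lambda$ on $V$ and $y>0$, Hecke's unfolding gives
\begin{align}\label{eq:unfold}
\int_{\mathcal{T}/U}\sum_{v\in\Lambda}e^{-y\|v\|_t^2}\,dt
=R_F+2\sum_{v\in(\Lambda\setminus\{0\})/U}W(y|v|^{2/d}).
\end{align}

\begin{lem}\label{lem:W}
The function $W$ is decreasing, and
\begin{align*}
W(n/2)\ge e^{-nd/2}(4en)^{-d/2}\quad\text{and}\quad W(y)\le8\cdot3^dy^{-4d}.
\end{align*}
\end{lem}

\begin{proof}
Monotonicity is clear. Consider the points $t_i=x_i-x_{i-1}$, where $x_0=x_d=0$ and $|x_i|\le1/(4\sqrt n)$. They form a subset of $\mathcal{T}$ of measure $(4n)^{-(d-1)/2}$. On it $e^{2t_i}\le1+2t_i+1/n$, so $\sum e^{2t_i}\le d(1+1/n)$. This gives the first bound.

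The substitution $x_i=ze^{2t_i}$ shows that
\begin{align*}
\int_0^\infty W(z)z^{4d}\,\frac{dz}{z}=\frac{\Gamma(4)^d}{2^{d-1}d}.
\end{align*}
The left side is at least $W(y)y^{4d}/(4d)$, which gives the second bound.
\end{proof}

Fix a nonzero integral ideal $\fb\ne\OF$. Let $\mathfrak{D}$ be the different of $F$, and put
\begin{align*}
\Lambda=\fb^{-1}L,\qquad
\Lambda^*=\{w\in V:B(w,L)\subseteq\fb\mathfrak{D}^{-1}\},\qquad
s^2=\frac{2\pi\mu^{2/d}}{n}.
\end{align*}
With respect to $\mathrm{Tr}_{F/\mathbb{Q}}\circ B$, the lattice $\Lambda^*$ is dual to $\Lambda$, and the norm $\|\cdot\|_{-t}$ is dual to $\|\cdot\|_t$. Define
\begin{align*}
\Theta(t)=\sum_{w\in\Lambda^*}e^{-\pi s^2\|w\|_t^2}
\quad\text{and}\quad
J(\fb)=\int_{\mathcal{T}/U}\Theta(t)\,dt.
\end{align*}

\begin{prop}\label{prop:volume}
We have
\begin{align*}
M(L)\ge\Bigl(\frac{n}{2\pi e}\Bigr)^d\frac{D_F\,\nr(\fv(L))^{1/n}}{(4en)^{d/n}\,(u(\fb)J(\fb))^{2/n}}.
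\end{align*}
\end{prop}

\begin{proof}
There are at least $\nr(\fb)^n/2$ nonzero cosets of $L$ in $\Lambda$, and a $U$-orbit in $\Lambda$ meets at most $u(\fb)$ of them. By \eqref{eq:coset}, there are therefore at least $\nr(\fb)^n/(2u(\fb))$ orbits of nonzero $v\in\Lambda$ with $|v|\le\mu$. Take $y=\pi/s^2$ in \eqref{eq:unfold}, so that $y\mu^{2/d}=n/2$. By Poisson summation,
\begin{align*}
\frac{\nr(\fb)^n}{u(\fb)}W(n/2)
\le\int_{\mathcal{T}/U}\sum_{v\in\Lambda}e^{-\pi\|v\|_t^2/s^2}dt
=\frac{s^{nd}\,\nr(\fb)^n}{D_F^{n/2}\nr(\fv(L))^{1/2}}\,J(\fb).
\end{align*}
Insert $s^{nd}=(2\pi/n)^{nd/2}M(L)^{n/2}$ and apply Lemma \ref{lem:W}.
\end{proof}

It remains to bound $J(\fb)$. The Gaussian tail estimate in the next proof is due to Banaszczyk \cite{banaszczyk}.

\begin{lem}\label{lem:J-large}
If $\nr(\fb)\ge n^dD_F$, then $J(\fb)\le2R_F$.
\end{lem}

\begin{proof}
Let $0\ne w\in\Lambda^*$. Then $\fc=B(w,L)$ is a nonzero fractional ideal contained in $\fb\mathfrak{D}^{-1}$, so $\nr(\fc)\ge n^d$. Choose $z\in L$ with $B(w,z)\notin2\fc$, and then $v\in\frac12z+L$ with $|v|\le\mu$. The number $2B(w,v)$ is a nonzero element of $\fc$. The Cauchy--Schwarz inequality at each real embedding gives
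\begin{align*}
n^d\le|\nr_{F/\mathbb{Q}}(2B(w,v))|\le2^d\mu|w|.
\end{align*}
Hence, for every $t\in\mathcal{T}$,
\begin{align*}
s^2\|w\|_t^2\ge\frac{2\pi d}{n}(\mu|w|)^{2/d}\ge nd.
\end{align*}
By Poisson summation, replacing $s$ by $s/2$ multiplies $\Theta(t)$ by at most $2^{nd}$. Thus
\begin{align*}
\Theta(t)-1\le e^{-3\pi nd/4}\sum_{w\in\Lambda^*}e^{-\pi s^2\|w\|_t^2/4}
\le(2e^{-3\pi/4})^{nd}\,\Theta(t)\le\tfrac12\Theta(t).
\end{align*}
So $\Theta(t)\le2$ for all $t$.
\end{proof}

In rank three we also need somewhat smaller ideals.

\begin{lem}\label{lem:J-ternary}
If $L$ is integral of rank three, then
\begin{align*}
J(\fb)\le R_F+64\cdot162^d\Bigl(\frac{D_F\,\nr(\fd(L))}{\nr(\fb)}\Bigr)^8.
\end{align*}
\end{lem}

\begin{proof}
We first show that for $X\ge1$, at most $27^dX^6$ lines have $H(\ell)\le X$. Choose an integer $m$ with $2X^{2/d}<m\le3X^{2/d}$. The image of $L\cap\ell$ in $L/mL$ is a cyclic module, so there are at most $m^{3d}\le27^dX^6$ possible images.

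Suppose that distinct lines $\ell,\ell'$ with $H(\ell),H(\ell')\le X$ have the same image. Put $K=(L\cap\ell)+(L\cap\ell')$ and $K'=L\cap(\ell+\ell')$. If $v,v'$ generate $(L\cap\ell)_\fp$ and $(L\cap\ell')_\fp$, then $(v'-\alpha v)/m\in K'_\fp$ for some $\fp$-adic integer $\alpha$. So $[K':K]\ge m^d$. Since $K'$ is integral,
\begin{align*}
\nr(\fv(K))=[K':K]^2\,\nr(\fv(K'))\ge m^{2d}4^{-d}>X^4.
\end{align*}
But $\fv(K)=\frac14\tau(\ell,\ell')\fn_\ell\fn_{\ell'}$ has norm at most $X^4$. This contradiction proves the claim. By partial summation, $\sum_\ell H(\ell)^{-8}\le4\cdot27^d$.

Cramer's rule, applied to local Gram matrices of $2B$, shows that $\Lambda^*\subseteq\fa L$ with $\fa=\fb\mathfrak{D}^{-1}\fd(L)^{-1}$. For $0\ne w\in\fa L$ and $\ell=Fw$, we have $\OF w=\mathfrak{i}\fa(L\cap\ell)$ for an integral ideal $\mathfrak{i}$. The pair $(\ell,\mathfrak{i})$ determines the orbit $Uw$, and $|w|=\nr(\mathfrak{i}\fa)H(\ell)$. Since $\zeta_F(8)\le2^d$,
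\begin{align*}
\sum_{w\in(\Lambda^*\setminus\{0\})/U}|w|^{-8}\le4\cdot54^d\,\nr(\fa)^{-8}.
\end{align*}
By \eqref{eq:trivial}, $\pi s^2\ge\pi^2/6>1$. So $W(\pi s^2|w|^{2/d})\le8\cdot3^d|w|^{-8}$ by Lemma \ref{lem:W}. Now apply \eqref{eq:unfold} to $\Lambda^*$.
\end{proof}

\begin{prop}\label{prop:discriminant}
There is an absolute constant $c_1\in(0,1)$ such that if $L$ is integral of rank $n\ge3$, then
\begin{align*}
M(L)\ge c_1^d\,\Delta(L)^{1/384}.
\end{align*}
\end{prop}

\begin{proof}
Put $D=D_F$ and $N=\nr(\fd(L))$. We write $X\gtrsim Y$ if $X\ge c^dY$ for an absolute $c>0$. By \eqref{eq:classical}, $R_F\lesssim D^{1/2+1/256}$.

First take $\fb=m\OF$ with $m=\lceil nD^{1/d}\rceil$. Then $u(\fb)\le\nr(\fb)\le(2n)^dD$. Proposition \ref{prop:volume} and Lemma \ref{lem:J-large} give
\begin{align*}
M(L)\gtrsim n^dN^{1/n}D^{1-(3+1/128)/n}.
\end{align*}
If $n\ge4$, the exponent of $D$ exceeds $1/5$, and we are done. If $n=3$ and $N\ge D^{1/32}$, then $M(L)\gtrsim N^{1/3}D^{-1/384}\ge N^{1/6}D^{1/384}$, which also suffices.

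Suppose finally that $n=3$ and $N<D^{1/32}$. Take $m=\lceil2D^{31/(32d)}\rceil$ instead, so that $D^{31/32}\le\nr(\fb)\le3^dD^{31/32}$. By Lemma \ref{lem:J-ternary}, $J(\fb)\lesssim D^{1/2+1/256}$. Hence $u(\fb)J(\fb)\lesssim D^{3/2-7/256}$, and Proposition \ref{prop:volume} gives $M(L)\gtrsim N^{1/3}D^{7/384}$.
\end{proof}

\section{Ideals with few unit residues}\label{sec:moduli}

In this section, we choose $\fb$ so that $u(\fb)$ is much smaller than $\nr(\fb)$. We begin with a standard consequence of \eqref{eq:zero-free}.

\begin{lem}\label{lem:primes}
There is an absolute constant $A_0\ge2$ with the following property. If $K$ is a number field of degree $m$ and $X\ge A_0(\log3D_K)^{64}$, then at least $X/(3m\log X)$ primes $p\le X$ are norms of prime ideals of $K$.
\end{lem}

\begin{proof}
Let $z\in\mathbb{C}$ with $63/64\le\operatorname{Re}z\le2$, and put $\mathcal{L}=\log D_K+m\log(|\operatorname{Im}z|+2)$. By \cite[Lemmas 5.4 and 5.6]{lagarias-odlyzko},
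\begin{align*}
\frac{\zeta_K'}{\zeta_K}(z)+\frac1{z-1}=\sum_\rho\frac1{z-\rho}+O(\mathcal{L}),
\end{align*}
where $\rho$ runs over the $O(\mathcal{L})$ nontrivial zeros with $|\operatorname{Im}(z-\rho)|\le1$. By \eqref{eq:zero-free}, the right side is $O(\mathcal{L})$. Integrate $-\zeta_K'/\zeta_K$ against $X^z/(z(z+1))$ and move the contour from $\operatorname{Re}z=2$ to $\operatorname{Re}z=63/64$. Since $m\ll\log3D_K$, we obtain
\begin{align*}
\sum_{\nr(\mathfrak{P})^k\le X}\Bigl(1-\frac{\nr(\mathfrak{P})^k}{X}\Bigr)\log\nr(\mathfrak{P})
=\frac X2+O(X^{63/64}\log3D_K),
\end{align*}
where the sum is over the prime ideal powers of $K$.

The terms above one rational prime contribute at most $m\log X$. Those in which $\nr(\mathfrak{P})^k$ is not prime lie above primes $p\le\sqrt X$, so they are absorbed by the error term. If $A_0$ is large, the remaining terms have sum at least $X/3$. The lemma follows.
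\end{proof}

The next proof adapts the pigeonhole argument of Prachar \cite{prachar}, in the form used by Adleman, Pomerance and Rumely \cite{apr}. For a fixed field, ideals with few unit residues were constructed by Rohrlich \cite{rohrlich}. Here we need uniformity in $F$.

\begin{lem}\label{lem:modulus}
Let $Z\ge\max(16,\log3D_F)$. There is an integral ideal $\fb$ of $F$ with
\begin{align*}
\nr(\fb)\ge e^Z\quad\text{and}\quad\log u(\fb)\ll d\log Z\log\log Z.
\end{align*}
\end{lem}

\begin{proof}
Put $r=\lceil A_1\log Z\rceil$, where the absolute constant $A_1\ge1$ is chosen below. Let $P$ be the product of the first $r$ primes, so that $\log P\ll r\log r$. For $q\mid P$, let $K$ be obtained from $F$ by adjoining the $q$th roots of unity. The degree of $K$ is at most $dq$. The root discriminant of a compositum is at most the product of the root discriminants, so that of $K$ is at most $qD_F^{1/d}$. As $d\ll Z$, it follows that $\log3D_K\ll P^2Z$.

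Put $Y=A_2(P^2Z)^{64}$, where $A_2$ is a large absolute constant independent of $A_1$. Apply Lemma \ref{lem:primes} to $K$ with $X=qY$, and discard the at most $r$ primes dividing $q$. There remain at least
\begin{align*}
\frac{Y}{3d\log(PY)}-r\ge\frac{Y}{4d\log(PY)}
\end{align*}
primes $p\le qY$. Each of them is the norm of a prime ideal of $F$. Each is also congruent to $1$ modulo $q$, so $p=kq+1$ with $1\le k\le Y$.

There are $2^r$ choices of $q$. Hence a single $k$ occurs for at least $2^r/(4d\log(PY))$ of them. Since $d\log(PY)\ll Zr^2$, this number is at least $2Z$ if $A_1$ is large enough. The corresponding primes $p=kq+1$ are distinct. Choose a prime ideal of $F$ of norm $p$ for each of them, and let $\fb$ be the product of these ideals. Then $\nr(\fb)\ge2^{2Z}\ge e^Z$.

The exponent of $(\OF/\fb)^\times$ divides $kP$, and $kP\le PY$. The group $U$ is generated by $d$ elements, so $u(\fb)\le(PY)^d$. Finally, $\log(PY)\ll\log Z\log\log Z$.
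\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regulator}]
Take $\fb$ from Lemma \ref{lem:modulus}. Since $\nr(\fb)\ge e^Z>n^dD_F$, Lemma \ref{lem:J-large} gives $J(\fb)\le2R_F$. For a suitable absolute $A$, we have $4(4e)^du(\fb)^2\le Z^{Ad\log\log Z}$. The first inequality now follows from Proposition \ref{prop:volume}. For fixed $d$ and $n$, we have $Z^{Ad\log\log Z}\ll_{d,n,\varepsilon}D_F^\varepsilon$. Together with \eqref{eq:classical}, this gives \eqref{eq:fixed-degree}.
\end{proof}

\section{Class numbers and Euclidean minima}\label{sec:class-number}

Throughout this section, $L$ is integral of rank $n\ge2$, and implied constants may depend on $d$, $n$ and $\varepsilon$. We write $I_n$ for $\OF^n$ with the sum of $n$ squares. The first lemma is a routine consequence of the mass formula.

\begin{lem}\label{lem:mass}
We have $h(L)\ll\bigl(D_F^{n/2}\,\nr(\fd(L))\bigr)^{(n-1)/2+\varepsilon}$.
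\end{lem}

\begin{proof}
Suppose first that $L$ is maximal among the integral lattices on $V$, and put $\fd=\fd(L)$. Siegel's mass formula \cite{siegel} states that
\begin{align*}
\sum_{L'}\frac1{|O(L')|}=c(d,n)\,D_F^{n(n-1)/4}\,\nr(\fd)^{(n+1)/2}\prod_\fp\alpha_\fp^{-1},
\end{align*}
where $L'$ runs over the classes in $\gen(L)$ and $\alpha_\fp$ is the local density of $(L_\fp,2Q)$. We use the standard values of the non-dyadic densities; see \cite{pfeuffer71}.

If $\fp\nmid2\fd$, then $\alpha_\fp=\prod_{1\le i<n/2}(1-\nr(\fp)^{-2i})$ for odd $n$. For even $n$ there is a further factor $1-\chi(\fp)\nr(\fp)^{-n/2}$, where $\chi$ is the character attached to $(-1)^{n/2}\det V$. The product of $\alpha_\fp^{-1}$ over these primes is $O(1)$ if $n\ge3$. If $n=2$, then $\chi$ is nontrivial of conductor dividing $4\fd$, and the product is $L(1,\chi)$ with the Euler factors at $2\fd$ removed. This is $O((D_F\nr(\fd))^\varepsilon)$ by the convexity bound.

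Let $\fp\mid\fd$ be non-dyadic. By maximality, $L_\fp$ is the orthogonal sum of a unimodular lattice and a $\fp$-modular lattice of rank $j=\ord_\fp\fd$. Hence $\alpha_\fp\gg\nr(\fp)^{j(j+1)/2}\ge\nr(\fp)^{\ord_\fp\fd}$. The bound $\alpha_\fp\gg\nr(\fp)^{\ord_\fp\fd}$ also holds at dyadic primes, since for given $d$ and $n$ there are only finitely many possibilities for $F_\fp$ and the maximal lattice $L_\fp$. The product of the implied constants over the primes dividing $2\fd$ costs a factor $O(\nr(\fd)^\varepsilon)$.

Each $O(L')$ is a finite subgroup of $\mathrm{GL}_{nd}(\mathbb{Z})$, so $|O(L')|\ll1$. This proves the lemma for maximal $L$.

In general, choose a maximal integral lattice $L_0\supseteq L$ and put $I=[L_0:L]$. Then $\nr(\fd(L))=I^2\nr(\fd(L_0))$. Transporting $L_0$ by local isometries, we see that every lattice in $\gen(L)$ has index $I$ in some lattice of $\gen(L_0)$. The sublattices of a lattice of rank $n$ are counted by the Dirichlet series $\prod_{j=0}^{n-1}\zeta_F(z-j)$, so $O(I^{n-1+\varepsilon})$ of them have index $I$. Thus $h(L)\ll h(L_0)I^{n-1+\varepsilon}$, as required.
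\end{proof}

\begin{lem}\label{lem:squares}
We have $M(I_n)\ll D_F$.
\end{lem}

\begin{proof}
McMullen \cite{mcmullen} proved that every compact orbit of the diagonal group in the space of lattices contains a well-rounded lattice. So for some $t\in\mathcal{T}$, the successive minima of $\OF$ for the form $\sum e^{2t_i}\sigma_i(x)^2$ are all equal. By Minkowski's theorem they are $O(D_F^{1/(2d)})$, and hence so is the covering radius. Given $x\in F^n$, we can therefore choose $y\in\OF^n$ with $\|x-y\|_t^2\ll D_F^{1/d}$. Now use $d|x-y|^{2/d}\le\|x-y\|_t^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class-number}]
Since $n-1\ge n/2\ge1$, inequality \eqref{eq:fixed-degree} implies
\begin{align*}
M(L)^n\gg\bigl(D_F^{n/2}\,\nr(\fd(L))\bigr)^{1-\varepsilon}.
\end{align*}
As $\varepsilon$ is arbitrary, Lemma \ref{lem:mass} gives the bound for $h(L)$. By \eqref{eq:classical}, $D_F\gg h(F)^{2-\varepsilon}$. Inserting this in \eqref{eq:fixed-degree} and renaming $\varepsilon$, we get $M(L)\gg h(F)^{2-\varepsilon}$. This gives the bound for $h(F)$.

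Let $d\ge2$. Ankeny, Brauer and Chowla \cite{abc} showed that infinitely many totally real fields of degree $d$ satisfy $h(F)>D_F^{1/2-\varepsilon}$. For these fields and $\varepsilon<1/2$, Lemma \ref{lem:squares} gives $h(F)\gg M(I_n)^{1/2-\varepsilon}$, while $h(F)\to\infty$. So the exponent $1/2$ is optimal.

Now fix $F$, allow implied constants to depend on it, and let $T$ be a large integer. Consider the matrices $G=2nT\cdot\mathrm{Id}+S$, where $S$ is a symmetric $n\times n$ matrix over $\OF$ whose entries have all conjugates in $[-T,T]$. There are $\gg T^{dn(n+1)/2}$ such matrices. The eigenvalues of each $\sigma_i(G)$ lie in $[nT,3nT]$. Hence the free lattice $L_G$ with Gram matrix $G$ is positive definite and integral, and $M(L_G)\ll T^d$. The matrix of an isometry between two of these lattices has operator norm at most $\sqrt3$ at every embedding, so it lies in a fixed finite set. Thus the $L_G$ represent $\gg T^{dn(n+1)/2}$ classes.

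The determinant $\delta=\det G$ takes $O(T^{dn})$ values. Fix one of them. For $\fp\nmid2\delta$, the class of $(L_G)_\fp$ is determined. For $\fp\mid2\delta$, Jordan splittings show that there are $O((1+\ord_\fp\delta)^n)$ possibilities. By the divisor bound, $O(T^\varepsilon)$ genera occur for each $\delta$. So some $L_G$ satisfies $h(L_G)\gg T^{dn(n-1)/2-\varepsilon}$. Since $M(L_G)\ll T^d$, the exponent $n(n-1)/2$ is optimal.
\end{proof}

\section{Finiteness results}\label{sec:finiteness}

In this section, $L$ is integral of rank $n\ge2$, and implied constants no longer depend on $d$ or $n$ unless indicated. Put $\Delta=\Delta(L)$. By Lemma \ref{lem:primes}, $F$ has a prime ideal $\fp$ with
\begin{align}\label{eq:small-prime}
\nr(\fp)\ll(\log3\Delta)^{64}.
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
(i) By Propositions \ref{prop:discriminant} and \ref{prop:degree-high} and by \eqref{eq:small-prime},
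\begin{align*}
M(L)\ge c_1^d\Delta^{1/384}\quad\text{and}\quad M(L)\gg(8/7)^{d/19}(\log3\Delta)^{-128}.
\end{align*}
Choose an absolute $\theta\in(0,1)$ with $c_1^\theta(8/7)^{(1-\theta)/19}\ge1$. Raise the two inequalities to the powers $\theta$ and $1-\theta$, and multiply. This gives
\begin{align*}
M(L)\gg\Delta^{\theta/384}(\log3\Delta)^{-128}\gg\Delta^{\theta/400}.
\end{align*}

(ii) Put $X=\log\Delta$. By \eqref{eq:trivial}, $M(L)\ge4^{-d}\ge\Delta^{-2}$, so we may assume that $X$ is large in terms of $\varepsilon$. In Theorem \ref{thm:regulator} we have $Z\le16+X$, and \eqref{eq:classical} gives $\log R_F\le\frac23\log D_F+O(d)$. Hence
\begin{align*}
\log M(L)\ge X/3-O(d(\log X)^2).
\end{align*}
If $d\le X^{1-\varepsilon/2}$, the right side is at least $X^{1-\varepsilon}$. If $d>X^{1-\varepsilon/2}$, then Proposition \ref{prop:degree-binary} with $\varepsilon/2$ and \eqref{eq:small-prime} give
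\begin{align*}
\log M(L)\ge X^{(1-\varepsilon/2)^2}-O_\varepsilon(\log X)\ge X^{1-\varepsilon}.
\end{align*}
This proves (ii).
\end{proof}

\begin{re}\label{re:upper}
Over every totally real field, $M(I_n)\le(n/4)^dD_F^2\le\Delta(I_n)^2$; compare \cite{bayer}. Indeed, for the trace form, the nonzero vectors of $\mathfrak{D}^{-1}$ have length at least $\sqrt d\,D_F^{-1/d}$. In dimension $d$, the covering radius of a lattice times the length of a shortest nonzero dual vector is at most $d/2$ \cite{banaszczyk}. So $\OF$ has covering radius at most $\frac12\sqrt d\,D_F^{1/d}$, and we conclude as in Lemma \ref{lem:squares}.
\end{re}

\begin{proof}[Proof of Theorem \ref{thm:finiteness}]
If $M(L)\le C$, then $\Delta$ is bounded in terms of $C$ by Theorem \ref{thm:growth}. Since $n\ge2$, the numbers $n$, $d$, $D_F$ and $\nr(\fd(L))$ are all bounded. By Hermite's theorem, only finitely many fields occur. Over each of them, $(L,2Q)$ has integral scale and bounded rank, and its volume $\fd(L)$ lies in a finite set. Such lattices fall into finitely many isometry classes by \cite[103:4 and 103:5]{omeara}.
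\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cm}]
Let $F$ be the maximal real subfield of $E$, and take $L=\mathcal{O}_E$ with $Q=\nr_{E/F}$. Then $M(L)=M(E)$, and $\fd(L)$ is the discriminant of $E/F$. Thus $D_E=D_F^2\nr(\fd(L))$ and $\Delta=2^dD_E^{1/2}$. The first bound follows from Theorem \ref{thm:growth}(ii), and it gives the finiteness assertion by Hermite's theorem. The second bound follows from \eqref{eq:fixed-degree}.
\end{proof}

\end{document}
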